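\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\BSp}{\mathrm{BSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\HZ}{\mathrm H\mathbb Z}
\newcommand{\coh}{\operatorname{H}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\KM}{\mathbf K^{\mathrm M}}
\newcommand{\KMW}{\mathbf K^{\mathrm{MW}}}
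\newcommand{\piA}{\bm\pi^{\mathbb A^1}}
\newcommand{\bM}{\mathbf M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Cancellation of symplectic modules in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a smooth affine algebra of dimension $d$ over an algebraically closed field. Pawar and Sarwar proved that symplectic $R$-modules of rank $2n-2$ are cancellative if $d=2n$ and $(2n)!$ is invertible. We prove two cancellation theorems for families, which hold in every characteristic and in which the corank is unbounded. First, let $R[\Lambda]$ be the ring of polynomial functions on a finite simplicial complex $\Lambda$ of dimension $s$. For $n\geq2$, cancellation in rank $2n-2$ holds over all such rings exactly when $d\leq 2n$ and $d+s\leq 4n-2$. Secondly, in every rank and dimension, the members of a connected, stably constant algebraic family of symplectic $R$-modules are isometric. Hence each stable class contains only countably many isometry classes. The first theorem rests on an \'etale descent theorem for motivic spheres.
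\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall the classical cancellation theorems. Over a commutative Noetherian ring $R$ of dimension $d$, stably isomorphic projective modules of rank $>d$ are isomorphic, by a theorem of Bass \cite{Bass}. When $R$ is an affine algebra over an algebraically closed field, Suslin \cite{Su1} lowered the rank to $d$. Fasel \cite{Fa}, following work of Fasel--Rao--Swan \cite{FRS}, lowered it to $d-1$ when $R$ is moreover smooth and $d!$ is invertible. Topology would predict a bound near $d/2$, but the examples of Mohan Kumar \cite{MK} rule out rank $d-2$.

A \emph{symplectic module} over a ring $A$ is a finitely generated projective module with a non-degenerate alternating form. We write $\Hy$ for the hyperbolic plane and $V^{\Sp}_{2m}(A)$ for the set of isometry classes in rank $2m$. Two symplectic modules $P,P'$ are \emph{stably isometric} if $P\perp\Hy^b\cong P'\perp\Hy^b$ for some $b$. Symplectic cancellation was studied with $\A^1$-homotopy theory by Du \cite{Du} and Syed \cite{Sy}. For relative versions, and for the related stability problem for $K_1\Sp$, see Banerjee--Chakraborty \cite{BC}. Our starting point is the following result.

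\begin{theorem}[Pawar--Sarwar \cite{PS}]\label{thm:PS}
Let $R$ be a smooth affine algebra of dimension $2n$ over an algebraically closed field in which $(2n)!$ is invertible. Then $V^{\Sp}_{2n-2}(R)\to V^{\Sp}_{2n}(R)$ is injective.
\end{theorem}

As observed in \cite{PS}, the corank cannot be increased for all $R$. We show that cancellation nevertheless persists in much larger corank for \emph{families} of symplectic $R$-modules. We treat two kinds of families.

The first kind is parametrized by a finite simplicial complex $\Lambda$. If $I$ is its set of vertices, put
\[
R[\Lambda]=R[t_i: i\in I]\Big/\Big(\sum_{i\in I}t_i-1,\ \ \prod_{i\in\sigma}t_i\ \text{ for }\sigma\subset I,\ \sigma\notin\Lambda\Big).
\]
Its spectrum is glued from copies of $\Spec R\times\A^j$, one for each $j$-simplex. It has dimension $\dim R+\dim\Lambda$ and is singular in general.

\begin{theorem}\label{thm:A}
\textup{(Theorems \ref{thm:cancel} and \ref{thm:sharp})} (Cancellation in simplicial families)
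Let $k$ be an algebraically closed field of any characteristic, and let $n\geq2$ and $d,s\geq0$. The following are equivalent.
\begin{enumerate}
\item The map $V^{\Sp}_{2n-2}(R[\Lambda])\to V^{\Sp}_{2n}(R[\Lambda])$ is injective for every smooth affine $k$-algebra $R$ of dimension $\leq d$ and every finite simplicial complex $\Lambda$ of dimension $\leq s$.
\item $d\leq 2n$ and $d+s\leq 4n-2$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:PS} is contained in the case where $\Lambda$ is a point. For the same $R$, Theorem \ref{thm:A} gives cancellation in rank $2n-2$ over rings of dimension up to $4n-2$, that is, in corank up to $2n$. The dimension $4n-2$ is the topological bound for quaternionic bundles of this rank. Theorem \ref{thm:cancel} also covers perfect fields of finite cohomological dimension.

The second kind of family is parametrized by a connected scheme. Here no condition on the rank is needed. Let $S(P)$ be the set of isometry classes of symplectic modules stably isometric to $P$.

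\begin{theorem}\label{thm:B}
\textup{(Theorem \ref{thm:rigid})} (Cancellation in algebraic families)
Let $R$ be a smooth affine algebra of any dimension over an algebraically closed field $k$, and let $P$ be a symplectic $R$-module of any rank.
\begin{enumerate}
\item Let $B$ be a finitely generated $k$-algebra with connected spectrum, and let $\mathcal P$ be a symplectic $R\otimes_kB$-module stably isometric to $P\otimes_kB$. Then the specializations of $\mathcal P$ at the $k$-points of $B$ are all isometric to each other.
\item For every algebraically closed extension $L/k$, the map $S(P)\to S(P\otimes_kL)$ is bijective.
\item The set $S(P)$ is at most countable.
\end{enumerate}
\end{theorem}

Over $\mathbb C$, the set $S(P)$ can be infinite in each positive even rank (Theorem \ref{thm:sharp}(3)).

Both theorems come from one lifting problem, set up in Proposition \ref{prop:universal}, whose solvability implies cancellation and whose fiber has homotopy sheaves of finite exponent. For Theorem \ref{thm:B} we combine it with rigidity. For Theorem \ref{thm:A} we combine it with the next result on the quadrics $Q_{2r-1}=\{\sum_{i=1}^r x_iy_i=1\}$, which makes it unnecessary to compute their higher homotopy sheaves.

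\begin{theorem}\textup{(Theorem \ref{thm:descent})}
Let $X$ be a smooth scheme of dimension $d$ over a perfect field of finite cohomological dimension $c$. If $r\geq\max(3,d+c)$, then the motivic space $Q_{2r-1}$ satisfies hyperdescent on the small \'etale site of $X$.
\end{theorem}

\begin{remark} We comment on the origin of the arguments and on their limits.
\begin{enumerate}
\item Playing divisibility against the torsion supplied by Suslin's matrices is the strategy of \cite{Su2,FRS,Fa,PS}.
\item For motivic cohomology, \'etale descent in high weight is due to Suslin \cite{Su5} and Geisser \cite{Ge}. Lemma \ref{lem:conv} adapts the convergence argument of Levine \cite{Le2}; see also \cite{BEO}. The use of effective spectra to study unstable motivic spheres follows Asok--Bachmann--Hopkins \cite{ABH}. At the characteristic we rely on Bachmann--Elmanto--Morrow \cite{BEM}.
\item The rigidity argument is that of Suslin \cite{Su3}. The use of hypersurfaces over $k(t)$ in Section \ref{sec:sharp} is an idea of Mohan Kumar \cite{MK}.
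\item Smoothness of $R$ is used throughout. We do not settle the corresponding questions for singular $R$.
\end{enumerate}
\end{remark}

\section{Preliminaries}

\subsection{Motivic homotopy theory}
Throughout, $k$ is a perfect field of characteristic $p\geq0$ and of finite cohomological dimension $c$. In particular $k$ is not formally real, and $c=0$ means that $k$ is algebraically closed. The letter $\ell$ denotes a prime. Statements about the prime $p$ are void if $p=0$.

A \emph{motivic space} is an $\A^1$-invariant Nisnevich sheaf of spaces on smooth $k$-schemes. Schemes and simplicial complexes are identified with their motivic localizations, and $[-,-]$ denotes homotopy classes of maps. We use freely the results of Morel \cite{Mo}: the connectivity theorems, the strict $\A^1$-invariance and Gersten resolutions of homotopy sheaves, and Moore--Postnikov towers. Put $\T=S^1\wedge\Gm$. Then
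\[
Q_{2r-1}\simeq\A^r\setminus\{0\}\simeq S^{r-1}\wedge\Gm^{\wedge r},\qquad \Sigma Q_{2r-1}\simeq\T^{\wedge r}.
\]
For $r\geq3$ the space $Q_{2r-1}$ is $(r-2)$-connected, $\piA_{r-1}(Q_{2r-1})=\KMW_r$, and its pointed self-maps are classified by their degree in $\mathrm{GW}(k)$.

The kernel of $\KMW_a\to\KM_a$ is $\mathbf I^{a+1}$. The norm residue theorem, the Bloch--Kato--Gabber theorem and Milnor's conjecture on bilinear forms give, for a field $L/k$,
\begin{equation}\label{eq:KMW}
a>\operatorname{trdeg}(L/k)+c\quad\Longrightarrow\quad \mathbf I^a(L)=0\ \text{ and }\ \KMW_a(L)\text{ is divisible.}
\end{equation}

If $E$ is a motivic $S^1$-spectrum or $\T$-spectrum, $E(U)$ denotes the spectrum of maps from $U_+$ to $E$. It is extended to limits of smooth schemes by continuity. The homotopy sheaves of a $\T$-spectrum form homotopy modules $\bM_*$. On fields these are Milnor--Witt cycle modules \cite{Fe}. So they have residues and transfers, which satisfy the projection formula, Milnor's exact sequence for the affine line, and reciprocity on complete curves.

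Let $\cS(q)$, respectively $\cT(q)$, be the category of $S^1$-spectra, respectively $\T$-spectra, generated under colimits and extensions by the suspension spectra of $\Gm^{\wedge q}\wedge Y_+$ with $Y$ smooth affine. Their objects have no negative homotopy sheaves. We have $\cT(q+1)\subset\cT(q)$ and $\cT(q)\wedge\cT(q')\subset\cT(q+q')$. We quote the following results.

\begin{theorem}\label{thm:quoted}\leavevmode
\begin{enumerate}
\item \textup{(\cite[\S10]{Le1}, \cite[Proposition 4]{Ba1}, \cite[\S16.2]{CD})} The fiber $J$ of the unit map $\mathbf 1\to\HZ$ lies in $\cT(1)$, and $J_\Q=0$.
\item \textup{(\cite{Le1}, \cite[Lemma 4.3]{BF})} Let $L/k$ be a finitely generated field, and let $\hat\Delta^m_L$ be the semilocalization of the algebraic $m$-simplex at its vertices. If $E\in\cT(1)$, the simplicial spectrum $E(\hat\Delta^\bullet_L)$ has trivial realization.
\item \textup{(\cite[\S\S5--6]{BY}, \cite[\S4]{Ba2})} Let $q\geq3$. Then $\cS(q)$ is the non-negative part of a $t$-structure on the localizing subcategory that it generates, and every object of the heart underlies an object of $\cT(q)$. Moreover, for any strictly $\A^1$-invariant sheaf $\bM$, the contraction $\bM_{-q}$ is a term of a homotopy module.
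\item \textup{(\cite[Theorem 1.1(5) and \S1.2]{BEM})} If $p>0$, the pullback of $\HZ/p$ to a $k$-scheme $Z$ of finite type has cohomology $R\Gamma_{\cdh}(Z,\Omega^j_{\log})[-j]$ in weight $j\geq0$, naturally in $Z$.
\end{enumerate}
\end{theorem}

\subsection{\'Etale hypersheaves}\label{ss:hyper}
For a smooth $k$-scheme $X$, let $X_{\et}$ be the site of separated \'etale $X$-schemes of finite type. Its objects have uniformly bounded cohomological dimension. This has the following standard consequences (see \cite{CM}).

Hypersheaves of spaces are the limits of their Postnikov towers. Hypersheaves of spectra are closed under limits and colimits of presheaves, so $E$ is a hypersheaf as soon as $E_\Q$ and all $E/\ell$ are. Hypersheafification lowers the sectionwise connectivity of a presheaf of spectra by a bounded amount. Hence a presheaf of spectra which maps to hypersheaves with arbitrarily highly connected fibers is itself a hypersheaf.

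If $X$ is affine of dimension $\leq d$, its $\ell$-cohomological dimension is at most $d+c$ for $\ell\neq p$, by Artin's theorem, and at most $1$ for $\ell=p$.

\subsection{Affine representability over $R[\Lambda]$}

\begin{proposition}\label{prop:rep}
Let $X=\Spec R$ be smooth over $k$, and let $\Lambda$ be a finite simplicial complex. There are bijections $V^{\Sp}_{2m}(R[\Lambda])\cong[X\times\Lambda,\BSp_{2m}]$, compatible with stabilization.
\end{proposition}

\begin{proof}
Let $\mathcal G(A)$ be the groupoid of symplectic $A$-modules of rank $2m$. By Asok--Hoyois--Wendt \cite[\S2.3 and Theorem 3.3.3]{AHW}, every object of $\mathcal G(R[\Delta^j])$ is extended from $R$, and the space of maps $X\to\BSp_{2m}$ is the realization of $\mathcal G(R[\Delta^\bullet])$. This space is therefore $\coprod_{[P]}BG_P$, where $G_P$ is the simplicial group $\Sp(P)(R[\Delta^\bullet])$.

We may assume that $\Lambda$ is connected, and we view it as a simplicial set by ordering its vertices. The restrictions of a module $\mathcal P\in\mathcal G(R[\Lambda])$ to the vertices are all isometric to one module $P$. The pairs formed by a $j$-simplex $\sigma$ and an isometry $P\otimes_RR[\Delta^j]\cong\sigma^*\mathcal P$ make up a principal $G_P$-bundle over $\Lambda$.

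Over a simplex this construction is an equivalence between modules with fiber $P$ and principal $G_P$-bundles. If $\Lambda$ is obtained from $\Lambda'$ by attaching a $j$-simplex, then
\[
R[\Lambda]=R[\Lambda']\times_{R[\partial\Delta^j]}R[\Delta^j],
\]
and both maps to $R[\partial\Delta^j]$ are onto. Modules glue along this square by Milnor patching, and principal bundles glue as well. By induction the construction is an equivalence for every complex. Finally, principal $G_P$-bundles are classified by $[\Lambda,BG_P]$.
\end{proof}

\subsection{The Goodwillie tower of a quadric}
A morphism of abelian sheaves is an \emph{isogeny} if its kernel and cokernel have finite exponent.

\begin{proposition}\label{prop:tower}
Let $r\geq3$ and $Q=Q_{2r-1}$.
\begin{enumerate}
\item The space $Q$ is the limit of a tower of simply connected motivic spaces $Q^{(a)}$, $a\geq1$, and the connectivity of $Q\to Q^{(a)}$ tends to infinity. There are $S^1$-spectra $D_a\in\Sigma^{a(r-2)+1}\cS(ar)$, with $D_1=\Sigma^\infty Q$ and $Q^{(1)}=\Omega^\infty D_1$, and fiber sequences
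\[
\Omega^\infty D_a\to Q^{(a)}\to Q^{(a-1)}\to\Omega^\infty\Sigma D_a\qquad(a\geq2).
\]
\item A pointed self-map of $Q$ whose degree has non-zero rank induces isogenies on all homotopy sheaves.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply the Goodwillie tower of the identity \cite{Go,AM} sectionwise to the presheaf of simply connected spaces $S^{r-1}\wedge\Gm^{\wedge r}$. For a simply connected space $Z$ this is a tower of principal fibrations which converges in connectivity. Its layers are the infinite loop spaces of $(\partial_a\wedge Z^{\wedge a})_{h\Sigma_a}$, where the spectrum $\partial_a$ is a finite sum of spheres of dimension $1-a$.

Motivic localization preserves connectivity. It also preserves fiber sequences with simply connected base (\cite[Theorem 6.53]{Mo}, \cite[Theorem 2.3.3]{AWW}), so it commutes with $\Omega^\infty$ on connected spectra. This gives (1), with $D_a=(\partial_a\wedge\Sigma^\infty Q^{\wedge a})_{h\Sigma_a}$.

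(2) A self-map of $S^{r-1}$ of degree $e\neq0$ acts on the tower. It induces multiplication by $e^a$ on $\partial_a\wedge\Sigma^\infty Q^{\wedge a}$. By the homotopy orbit spectral sequence it induces isogenies on the homotopy sheaves of $D_a$, hence on those of $Q^{(a)}$ and of $Q$. This settles the case of an integer degree. Since $k$ is not formally real, the elements of rank zero in $\mathrm{GW}(k)$ are torsion. So a degree of non-zero rank has a multiple which is a non-zero integer, and the general case follows by two-out-of-three.
\end{proof}

\subsection{Suslin matrices and Chern classes}
Let $u\in\widetilde{\coh}{}^{2}(\T,\Z(1))$ and $b\in\widetilde K_0(\T)$ be the standard generators. Chern classes are taken in motivic cohomology. They are additive on a suspension, where cup products vanish.

A pointed map $h:Z\to\SL_r$ defines a bundle $\xi_h$ on $\Sigma Z$. Let $\mathrm{pr}:\SL_r\to\A^r\setminus\{0\}$ be the projection to a column. The top Chern class is the Euler class in motivic cohomology, so
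\begin{equation}\label{eq:euler}
c_r(\xi_h)=\pm(\Sigma(\mathrm{pr}\circ h))^*u^r
\end{equation}
(see \cite{AF} and \cite[\S4]{PS}). By Suslin's theorem \cite{Su2} there is a morphism $\beta_r:Q_{2r-1}\to\SL_r$ with a column equal to $(x_1^{(r-1)!},x_2,\dots,x_r)$. We make it pointed by a constant translation. Then
\begin{equation}\label{eq:suslin}
c_r(\xi_{\beta_r})=\pm(r-1)!\,u^r .
\end{equation}

Let $Y$ be smooth affine and $1\leq a\leq j$. Every reduced $K$-theory class on $Y_+\wedge\T^{\wedge a}$ is of the form $\alpha b^a$ with $\alpha\in K_0(Y)$. Let $s_i$ be the $i$-th power sum of the Chern roots, $s_0$ being the rank. Then
\begin{equation}\label{eq:bott}
c_j(\alpha b^a)=\pm\frac{(j-1)!}{(j-a)!}\,s_{j-a}(\alpha)\,u^a .
\end{equation}
Indeed, it suffices to check this when $Y$ is replaced by a product of Grassmannians. There the Chow ring is torsion-free, and the formula follows from $\mathrm{ch}(\alpha b^a)=\pm\mathrm{ch}(\alpha)u^a$.

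\section{Some descent and rigidity results}

\subsection{Three vanishing lemmas}

\begin{lemma}\label{lem:conv}
Fix $i\geq-1$ and $e\geq0$. If $q$ is large enough, then $\pi_j((E/\ell)(F))=0$ for all $j\leq i$, all $E\in\cT(q)$, all primes $\ell$ (including $p$), and all finitely generated fields $F/k$ of transcendence degree $\leq e$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=-1$ being clear. The groups for $F$ inject into those for $F(t)$. After increasing $e$ by one, we may therefore assume that $F$ is infinite. Put $a=e+c+1$. Take $q>a$ so large that $q-a$ works for the pair $(i-1,e+i+1)$. Let $\bM_*$ be the $i$-th homotopy module of $E/\ell$. It is killed by $\ell^2$.

Let $0\leq h<a$ and let $L/F$ be finite. Put $E'=\Gm^{\wedge(-h)}\wedge E/\ell$, which lies in $\cT(q-h)$. By Theorem \ref{thm:quoted}(2), the spectral sequence with $E^1_{m,j}=\pi_jE'(\hat\Delta^m_L)$ converges to zero. By Gersten injectivity for semilocal schemes \cite{CHK}, $E^1_{m,j}$ embeds in $\pi_jE'(L(t_1,\dots,t_m))$. So $E^1_{m,i+1-m}=0$ for $m\geq2$, by the induction hypothesis and connectivity. It follows that $E^2_{0,i}=0$. Thus every element of $\bM_{-h}(L)$ is of the form $x(0)-x(1)$, where $x\in\bM_{-h}(L(t))$ is unramified at $0$ and $1$.

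By Milnor's exact sequence, $x$ is the sum of a constant and of finitely many terms $\operatorname{tr}_{L(y)(t)/L(t)}([t-y]\,m_y)$. Here $y\neq0,1$ is a closed point of $\A^1_L$ and $m_y\in\bM_{-h-1}(L(y))$. Therefore
\[
x(0)-x(1)=\sum_y\operatorname{tr}_{L(y)/L}\big(([-y]-[1-y])\,m_y\big).
\]
Apply this for $h=0,\dots,a-1$ and use the projection formula. We find that $\bM_0(F)$ is generated by elements $\operatorname{tr}_{L/F}(\gamma m)$, with $L/F$ finite, $\gamma\in\KMW_a(L)$ and $m\in\bM_{-a}(L)$. They vanish, because $\gamma$ is divisible by $\ell^2$ by \eqref{eq:KMW}.
\end{proof}

The next two lemmas are needed only at the characteristic.

\begin{lemma}\label{lem:cartier}
If $k$ is algebraically closed of characteristic $p>0$ and $X$ is smooth affine of dimension $\leq j$, then $\coh^1_{\et}(X,\Omega^j_{\log})=0$.
\end{lemma}

\begin{proof}
The group is the cokernel of $1-C$ on $M=\Omega^j(X)$, where $C$ is the Cartier operator. Choose generators $x_1,\dots,x_N$ of the algebra $\mathcal O(X)$ and finitely many generators $m_i$ of the module $M$. Let $M_a$ be the span of the $x^\alpha m_i$ with $|\alpha|\leq a$. Since $C(f^pm)=fC(m)$, there is a constant $a_0$ with $C(M_a)\subset M_{a/p+a_0}$. So $M$ is a union of finite-dimensional $C$-stable subspaces. On each of them $1-C$ is onto, because $C$ is $p^{-1}$-linear and $k$ is algebraically closed.
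\end{proof}

Recall that henselian valuation rings form a conservative family of points for the cdh topology. Strictly henselian ones do so for the eh topology, which is generated by cdh and \'etale covers \cite{GK}.

\begin{lemma}\label{lem:cdh}
Let $\mathcal A$ be an abelian cdh sheaf on $k$-schemes of finite type. Suppose that its stalks vanish at all henselian valuation rings of transcendence degree $\leq N$ over $k$. Then $\coh^*_{\cdh}(Z,\mathcal A)=0$ whenever $\dim Z\leq N$.
\end{lemma}

\begin{proof}
Let $V$ be any henselian valuation ring, and let $\Spec V\to Z$ send the generic point to $z$. This map factors through the henselization of $V\cap k(z)$, which has transcendence degree $\leq N$. So all germs of sections over $Z$ vanish, and $\mathcal A(Z)=0$.

For $\coh^i$ with $i>0$ we use induction on $i$ and then on $\dim Z$. We may take $Z$ reduced. Let $\alpha\in\coh^i_{\cdh}(Z,\mathcal A)$. By the structure of cdh covers \cite[Lecture 12]{MVW}, there is a proper birational map $Z'\to Z$ such that $\alpha|_{Z'}$ vanishes Nisnevich locally. The lower cohomology groups vanish on all \'etale $Z'$-schemes, so the Leray spectral sequence gives $\alpha|_{Z'}=0$. The center and the exceptional locus of $Z'\to Z$ have smaller dimension than $Z$. The Mayer--Vietoris sequence now gives $\alpha=0$.
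\end{proof}

\subsection{\'Etale descent in high weight}

\begin{proposition}\label{prop:stable}
Let $X$ be smooth of dimension $\leq d$, let $q\geq\max(3,d+c)$, and let $E$ belong to $\cT(q)$ or to $\cS(q)$. Then:
\begin{enumerate}
\item $E$ is a hypersheaf on $X_{\et}$;
\item for $\ell\neq p$, the stalks of $E/\ell$ on $X_{\et}$ have no homotopy in degrees $<q$;
\item if $q>d$, then $E/p$ vanishes on $X_{\et}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $E$ \emph{good} if (1)--(3) hold. Good spectra are closed under colimits and extensions. In Steps 1 and 2 we show that $E=\HZ\wedge\Gm^{\wedge q}\wedge Y_+$ is good for $Y$ smooth, affine and connected.

\smallskip\noindent\textbf{Step 1: away from $p$.}
After inverting the exponential characteristic, $\HZ$-modules are Voevodsky motives \cite{HKO}, and $E$ corresponds to $M(Y)(q)[q]$. Rational motives satisfy \'etale hyperdescent \cite[Lecture 14]{MVW}, so $E_\Q$ is a hypersheaf.

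Let $\ell\neq p$. The motive $M(Y)/\ell$ lies in the thick subcategory generated by the $M(Y')/\ell$ with $Y'$ smooth, projective and connected \cite{Bo}. Let $e=\dim Y'$. By duality, the sections of $M(Y')(q)/\ell$ over $U\in X_{\et}$ are
\[
R\Gamma(U\times Y',\Z/\ell(q+e))[2e].
\]
By the Beilinson--Lichtenbaum theorem, $\Z/\ell(j)=\tau_{\leq j}R\varepsilon_*\mu_\ell^{\otimes j}$, where $\varepsilon$ is the map from the \'etale to the Zariski site. By Artin's theorem, the truncation has no effect on $U\times Y'$ when $j\geq d+e+c$. So the displayed complex is \'etale cohomology, and $E/\ell$ is a hypersheaf.

\'Etale sheafification is a tensor functor from effective motives modulo $\ell$ to complexes of Galois modules \cite[Lectures 9 and 10]{MVW}. It takes $M(Y)/\ell$ to a complex in non-negative homological degrees, and it takes $\Z/\ell(q)[q]$ to $\mu_\ell^{\otimes q}[q]$. This proves (2).

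\smallskip\noindent\textbf{Step 2: at $p$.}
Let $g:Y\to\Spec k$ be the structure map, and put $e=\dim Y$ and $j=q+e$. Choose a compactification $\bar Y$ in which $Y$ is dense, with boundary $\partial Y$. Purity and the orientation of $\HZ$ give $\HZ\wedge Y_+\simeq\T^{\wedge e}\wedge g_!g^*\HZ$. By localization, base change and Theorem \ref{thm:quoted}(4), $(E/p)(U)$ is naturally a shift of the fiber of
\[
R\Gamma_{\cdh}(U\times\bar Y,\Omega^j_{\log})\longrightarrow R\Gamma_{\cdh}(U\times\partial Y,\Omega^j_{\log}).
\]
Both schemes have dimension $\leq d+e$.

Suppose that $q>d$. For a valuation ring $V$ over $k$, the module $\Omega^1_V$ is flat \cite[Corollary 6.5.21]{GR}. Hence $\Omega^j_V=0$ if $V$ has transcendence degree $\leq d+e<j$. By Lemma \ref{lem:cdh} both complexes vanish. This proves (3), and also (1) modulo $p$.

Suppose that $q=d$. Then $k$ is algebraically closed. We claim that the cdh and eh cohomology of $\Omega^j_{\log}$ agree on schemes of dimension $\leq j$. This suffices, because eh cohomology satisfies \'etale hyperdescent.

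Let $V$ be a henselian valuation ring with residue field $\kappa$. The stalk at $V$ of the eh cohomology is $R\Gamma_{\et}(V,\Omega^j_{\log})$, since the strict localizations of $V$ are eh points (compare \cite[\S4]{EM}). So the cone of the comparison map has, at $V$, the single cohomology group $\coh^1_{\et}(V,\Omega^j_{\log})$. This is the cokernel of $1-C^{-1}:\Omega^j_V\to\Omega^j_V/d\Omega^{j-1}_V$, which is unchanged on passing from a henselian local ring to its residue field \cite[\S4]{CMM}. If $V$ has transcendence degree $\leq j$, then $\kappa$ is a filtered colimit of smooth $k$-algebras of dimension $\leq j$, and the group vanishes by Lemma \ref{lem:cartier}. Lemma \ref{lem:cdh} now proves the claim.

\smallskip\noindent\textbf{Step 3: $E\in\cT(q)$.}
By Steps 1 and 2, $\HZ\wedge E'$ is good for every $E'\in\cT(q)$. Since $J_\Q=0$, it follows that $E_\Q$ is a hypersheaf. The cofiber of $J^{\wedge a}\wedge E\to E$ is an iterated extension of the spectra $\HZ\wedge J^{\wedge i}\wedge E$ with $i<a$, so it is good.

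On the other hand, $J^{\wedge a}\wedge E\in\cT(q+a)$. Homotopy sheaves are unramified, and the objects of $X_{\et}$ have Nisnevich cohomological dimension $\leq d$. So Lemma \ref{lem:conv} shows that the sections of $J^{\wedge a}\wedge E/\ell$ on $X_{\et}$ become arbitrarily highly connected as $a$ grows. This holds for every prime $\ell$. By \S\ref{ss:hyper}, $E$ is good.

\smallskip\noindent\textbf{Step 4: $E\in\cS(q)$.}
We use the $t$-structure of Theorem \ref{thm:quoted}(3). The truncation $\tau_{<a}E$ is an iterated extension of spectra underlying objects of $\cT(q)$, so it is good. The sections of $\tau_{\geq a}E\in\Sigma^a\cS(q)$ on $X_{\et}$ have no homotopy in degrees $<a-d$. Again $E$ is good by \S\ref{ss:hyper}.
\end{proof}

Fix $d$ and $r\geq\max(3,d+c)$. We say that a pointed, simply connected motivic space $Z$ has \emph{property $(D)$} if the following hold for every smooth $X$ of dimension $\leq d$ and every stalk $Z_x$ of $Z$ on $X_{\et}$:
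\begin{enumerate}
\item[$(D1)$] $Z$ is a hypersheaf on $X_{\et}$;
\item[$(D2)$] $\pi_i(Z_x;\Z/\ell)=0$ for $\ell\neq p$ and $2\leq i\leq 2r-2$;
\item[$(D3)$] if $r>d$, then $\pi_i(Z_x;\Z/p)=0$ for all $i\geq2$.
\end{enumerate}
Condition $(D2)$ says that $\pi_i(Z_x)$ is $\ell$-divisible for $i\leq2r-2$, and uniquely so for $i\leq 2r-3$. Condition $(D3)$ says that all $\pi_i(Z_x)$ are uniquely $p$-divisible.

\begin{theorem}\label{thm:descent}
The quadric $Q_{2r'-1}$ has property $(D)$ for every $r'\geq r$.
\end{theorem}

\begin{proof}
Take the tower of Proposition \ref{prop:tower} for $Q=Q_{2r'-1}$. By Proposition \ref{prop:stable}, the spaces $\Omega^\infty D_1$ and $\Omega^\infty\Sigma D_a$ satisfy $(D1)$. This condition is preserved by limits, so it holds for all $Q^{(a)}$ and for $Q$.

For $\ell\neq p$, the stalks of $D_a/\ell$ have no homotopy below degree $a(r'-2)+1+ar'\geq 2r-1$. Those of $D_a/p$ vanish if $r>d$. So $(D2)$ and $(D3)$ hold for each $Q^{(a)}$, by induction on $a$. They hold for $Q$ because the tower converges in connectivity.
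\end{proof}

\begin{lemma}\label{lem:fib}
Let $F\to Z\to Z'$ be a fiber sequence of simply connected motivic spaces, where $F$ satisfies $(D1)$. Let $X$ be smooth of dimension $\leq d$, and let $v:X\to Z'$ be a map. Then the presheaf $F_v$ of lifts of $v$ to $Z$ is a hypersheaf on $X_{\et}$. If $F$ and $Z'$ have property $(D)$, so does $Z$.
\end{lemma}

\begin{proof}
The map from $F_v$ to its hypersheafification is a map of Nisnevich sheaves. Nisnevich locally $v$ is null, so $F_v\simeq F$ and the map is an equivalence. It is therefore an equivalence.

If $Z'$ also satisfies $(D1)$, then descent for $Z$ along a hypercover of $U$ can be checked on the fibers over the points of $Z'(U)$, where we have just proved it. Conditions $(D2)$ and $(D3)$ follow from the long exact sequence.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop:rigid}
Let $k$ be algebraically closed, $X$ a smooth $k$-scheme, and $\bM$ a strictly $\A^1$-invariant sheaf of finite exponent. Suppose that $a\geq4$, or that $\bM$ is a term of a homotopy module. Let $(C,t)$ be a pointed smooth connected curve, and let $x\in\coh^a_{\mathrm{Nis}}(X\times C,\bM)$ vanish on $X\times t$. Then there is a non-constant map $(C',t')\to(C,t)$ from a pointed smooth connected affine curve such that $x$ vanishes on $X\times C'$.
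\end{proposition}

\begin{proof}
Let $L$ be an algebraic closure of $k(C)$. Cohomology is Nisnevich cohomology.

\smallskip\noindent\textbf{Step 1.} \emph{If $\mathbf N_*$ is a homotopy module and $\mathbf N_0$ is killed by an integer $e>0$, then $\mathbf N_0(k)\to\mathbf N_0(L)$ is bijective.}

We give Suslin's argument, since $p$ may divide $e$. Injectivity follows by specialization. An element of $\mathbf N_0(L)$ is the value $z(y_0)$ of some $z\in\mathbf N_0(C_1)$ at an $L$-point $y_0$ of a smooth connected affine $k$-curve $C_1$. Let $y_1$ be a $k$-point of $C_1$. The group of $L$-points of the generalized Jacobian is divisible. So there is a rational function $g$ on the smooth completion of $(C_1)_L$, equal to $1$ at the points at infinity, with $\operatorname{div}g\equiv y_0-y_1$ modulo $e$.

Apply reciprocity to $[g]z$. No twist intervenes, since the canonical bundle is a square. The residues at infinity vanish because $g=1$ there. Since $\mathrm{GW}(L)=\Z$, the residue at any other point $y$ is $\operatorname{ord}_y(g)z(y)$. Hence $z(y_0)=z(y_1)$, and this element comes from $k$.

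\smallskip\noindent\textbf{Step 2.} \emph{The map $\coh^a(X,\bM)\to\coh^a(X_L,\bM)$ is onto.}

Suppose first that $\bM$ is a term of a homotopy module, viewed as a $\T$-spectrum. Apply Step 1 to the homotopy modules of the internal mapping spectrum out of $Y_+$. This shows that $\coh^*(Y,\bM)\cong\coh^*(Y_L,\bM)$ for all smooth $Y$.

Now let $\bM$ be arbitrary and $a\geq4$. A class on $X_L$ comes from $X\times C_1$ for some smooth curve $C_1$. By the Gersten resolution it is supported in codimension $\geq a$. So it is supported on $Z\times C_1$ for some closed $Z\subset X$ of codimension $\geq3$. Stratify $Z$ by smooth schemes $Y$ with trivial normal bundle. By purity, a stratum of codimension $q\geq3$ contributes $\coh^{*-q}(Y,\bM_{-q})$ to the cohomology with supports. By Theorem \ref{thm:quoted}(3), the first case applies to $\bM_{-q}$. The five lemma gives $\coh^*_Z(X,\bM)\cong\coh^*_{Z_L}(X_L,\bM)$, so the class comes from $X$.

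\smallskip\noindent\textbf{Step 3.}
By Step 2, there are a class $x_0\in\coh^a(X,\bM)$ and a finite cover $C'\to C$ by a smooth connected curve such that $x-x_0$ vanishes over the generic point of $C'$. Choose $t'$ over $t$. Gersten injectivity \cite{CHK}, for the theory $\coh^*(X\times-,\bM)$, shows that $x-x_0$ vanishes over an affine neighborhood of $t'$. Restricting to $t'$ gives $x_0=0$.
\end{proof}

\section{Cancellation of symplectic modules}

In this section and the next, $n\geq2$ and $r=2n$.

\subsection{A lifting problem with torsion coefficients}
For $j\geq0$ put $r_j=r-2+2j$ and $\St_j=\Sp_{r_j}/\Sp_{r-2}$. By \cite{AHW} there are fiber sequences
\begin{equation}\label{eq:stiefel}
\St_j\to\BSp_{r-2}\to\BSp_{r_j},\qquad \St_{j-1}\to\St_j\to Q_{2r_j-1}\qquad(j\geq1).
\end{equation}
Consider the homotopy fiber product
\[
\cV_N=\BSp_{r-2}\times_{\BSp_{r_N}}\BSp_{r-2}.
\]
Two symplectic modules of rank $r-2$ which become isometric after adding $\Hy^N$ give a map to $\cV_N$. This space is simply connected, because $\BSp_{r-2}$ and $\St_N$ are.

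\begin{proposition}\label{prop:universal}
Let $M$ be an integer. For all large $N$ there are a finite product $W$ of quadrics $Q_{2r'-1}$ with $r'\geq r$, and a map $f:\BSp_{r-2}\times W\to\cV_N$, with the following properties.
\begin{enumerate}
\item The composites of $f$ with the two projections $\cV_N\to\BSp_{r-2}$ agree.
\item The fiber $\cF$ of $f$ is the fiber of a pointed map $\Phi:W\to\St_N$, and $\piA_i(\Phi)$ is an isogeny for $i\leq M+1$. Hence $\piA_i(\cF)$ has finite exponent for $i\leq M$.
\item The space $\cF$ is $(r-3)$-connected, and $\piA_{r-2}(\cF)=\KMW_r/\gamma$ for some $\gamma\in\mathrm{GW}(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $m\geq1$ with $r_m\geq M+2$, and let $N\geq r_m$. Put $W_j=\prod_{i=1}^jQ_{2r_i-1}$ and $W=W_m$. For $1\leq j\leq m$, let $\sigma_j$ be the composite
\[
Q_{2r_j-1}\xrightarrow{\ \beta_{r_j}\ }\SL_{r_j}\longrightarrow\Sp_{2r_j}\subset\Sp_{2N},
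\]
where the second map is the hyperbolic embedding. Let $\sigma=\sigma_m\cdots\sigma_1:W\to\Sp_{2N}$ be the product of these maps.

On the level of classifying stacks, let $f$ send $(P,w)$ to the pair $(P,P)$, equipped with the isometry $1_P\perp\sigma(w)$ of $P\perp\Hy^N$. Then (1) is clear. Taking fibers over $\BSp_{r-2}$ shows that $\cF$ is the fiber of
\[
\Phi:W\xrightarrow{\ \sigma\ }\Sp_{2N}\subset\Sp_{r_N}\longrightarrow\St_N.
\]

The space $\Sp_{r_N}/\Sp_{r_j}$ is $r_j$-connected, so every pointed map to it from $S^{r_j-1}\wedge\Gm^{\wedge r_j}$ is null. Hence $\sigma_j$, as a map to $\Sp_{r_N}$, is homotopic to a pointed map $\sigma'_j:Q_{2r_j-1}\to\Sp_{r_j}$. The stable vector bundle defined by $\sigma_j'$ is the sum of $\xi_{\beta_{r_j}}$ and its dual. Since $r_j$ is even, \eqref{eq:suslin} shows that its $r_j$-th Chern class is $\pm2(r_j-1)!\,u^{r_j}$. By \eqref{eq:euler}, the self-map
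\[
\gamma_j:Q_{2r_j-1}\xrightarrow{\ \sigma'_j\ }\Sp_{r_j}\longrightarrow\Sp_{r_j}/\Sp_{r_{j-1}}=Q_{2r_j-1}
\]
has a degree of rank $\pm2(r_j-1)!$. It induces isogenies on homotopy sheaves by Proposition \ref{prop:tower}(2).

The product $\sigma'_j\cdots\sigma'_1$ defines a map $\Phi_j:W_j\to\St_j$. The triple $(\Phi_{j-1},\Phi_j,\gamma_j)$ maps the fiber sequence $W_{j-1}\to W_j\to Q_{2r_j-1}$ to the second sequence in \eqref{eq:stiefel}. By induction and the five lemma modulo sheaves of finite exponent, $\Phi_m$ induces isogenies on all homotopy sheaves. The map $\Phi$ is homotopic to the composite of $\Phi_m$ with $\St_m\to\St_N$, and the latter is an isomorphism on $\piA_i$ for $i<r_m$. This proves (2).

Both $W$ and $\St_N$ are $(r-2)$-connected with $\piA_{r-1}=\KMW_r$, and $\Phi$ acts on this sheaf by the degree of $\gamma_1$. This proves (3).
\end{proof}

\subsection{Cancellation in simplicial families}

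\begin{theorem}\label{thm:cancel}
Let $k$ be a perfect field of finite cohomological dimension $c$. Let $R$ be a smooth affine $k$-algebra of dimension $\leq d$, and let $\Lambda$ be a finite simplicial complex. Suppose that
\[
d+c\leq 2n\qquad\text{and}\qquad d+c+\dim\Lambda\leq4n-2 .
\]
Then stably isometric symplectic $R[\Lambda]$-modules of rank $2n-2$ are isometric.
\end{theorem}

\begin{proof}
Put $X=\Spec R$ and $s=2r-2-d-c$, so that $\dim\Lambda\leq s$. Choose $M$ larger than $2r$ plus the cohomological dimension of $X_{\et}$. Take $N$ large, and let $f$, $\Phi$ and $\cF$ be as in Proposition \ref{prop:universal}. Let $v:X\to\cV_N$ be any map, and let $\cF_v$ be the presheaf on $X_{\et}$ of lifts of $v$ through $f$. In Steps 1--3 we show that the space $\cF_v(X)$ is non-empty and $(s-1)$-connected.

\smallskip\noindent\textbf{Step 1: reduction to \'etale cohomology.}
By Theorem \ref{thm:descent}, Lemma \ref{lem:fib} and \eqref{eq:stiefel}, the spaces $W$ and $\St_N$ have property $(D)$. So $\cF$ satisfies $(D1)$. It is simply connected because $r\geq4$. By Lemma \ref{lem:fib}, $\cF_v$ is a hypersheaf.

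Since $\cV_N$ is simply connected, the $i$-th homotopy sheaf $\Pi_i$ of $\cF_v$ is the \'etale sheafification of $\piA_i(\cF)$ on $X$. By the Postnikov tower of $\cF_v$, it suffices to prove that
\begin{equation}\label{eq:goal}
\coh^a_{\et}(X,\Pi_i)=0\qquad\text{whenever } i-a<s.
\end{equation}
For $i>M$ this holds by the choice of $M$. For $i\leq M$ the sheaf $\Pi_i$ has finite exponent, and we treat its primary parts $\Pi_i\{\ell\}$ separately. At a geometric point $x$ there is an exact sequence of groups of finite exponent
\[
0\to\operatorname{coker}\pi_{i+1}(\Phi_x)\to(\Pi_i)_x\to\ker\pi_i(\Phi_x)\to0 .
\]

\smallskip\noindent\textbf{Step 2: the primes $\ell\neq p$.}
Let $i\leq2r-3$. By $(D2)$, the left-hand group is $\ell$-divisible and the right-hand group has no $\ell$-torsion. Both have finite exponent, so $\Pi_i\{\ell\}=0$.

Let $i\geq2r-2$. Then $i-a<s$ forces $a>d+c$, and the cohomology of $\Pi_i\{\ell\}$ vanishes by Artin's theorem.

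\smallskip\noindent\textbf{Step 3: the prime $p$.}
If $r>d$, the same argument with $(D3)$ gives $\Pi_i\{p\}=0$ for all $i\leq M$.

Otherwise $r=d$, the field $k$ is algebraically closed, and $s=r-2$. We have $\Pi_i=0$ for $i<r-2$, and $X$ has $p$-cohomological dimension $\leq1$. So the only group left in \eqref{eq:goal} is $\coh^1_{\et}(X,\Pi_{r-2}\{p\})$.

By Proposition \ref{prop:universal}(3), the sheaf $\Pi_{r-2}\{p\}$ has a finite filtration whose graded pieces are quotients of $\KMW_r/p$. On $X_{\et}$ we have $\KMW_r/p=\KM_r/p=\Omega^r_{\log}$, by \eqref{eq:KMW} and the Bloch--Kato--Gabber theorem. The functor $\coh^1_{\et}(X,-)$ is right exact on $p$-primary torsion sheaves. So the group vanishes by Lemma \ref{lem:cartier}. This completes the proof of \eqref{eq:goal}.

\smallskip\noindent\textbf{Step 4: conclusion.}
Let $P$ and $P'$ be stably isometric modules of rank $r-2$ over $R[\Lambda]$. By Proposition \ref{prop:rep}, and since $N$ is large, their classifying maps are the two components of a map $X\times\Lambda\to\cV_N$. The lifts of this map through $f$ are the sections of a fibration over $\Lambda$ whose fibers are spaces $\cF_v(X)$. These are non-empty and $(s-1)$-connected, and $\dim\Lambda\leq s$. So a lift exists. By Proposition \ref{prop:universal}(1) the two classifying maps are homotopic, and Proposition \ref{prop:rep} gives $P\cong P'$.
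\end{proof}

\subsection{Cancellation in algebraic families}

\begin{theorem}\label{thm:rigid}
Let $k$ be algebraically closed, $R$ a smooth affine $k$-algebra of any dimension, and $P$ a symplectic $R$-module of rank $2n-2$. Then statements \textup{(1)--(3)} of Theorem \ref{thm:B} hold.
\end{theorem}

\begin{proof}
(1) Put $X=\Spec R$. Any two $k$-points of $\Spec B$ are joined by a chain of images of smooth connected affine curves. So we may assume that $\Spec B=C$ is such a curve. It is enough to show, for each $t\in C(k)$, that $\mathcal P_y\cong\mathcal P_t$ for all but finitely many $y\in C(k)$.

Apply Proposition \ref{prop:universal} with $M=\dim X$ and $N$ large. By hypothesis there is an isometry
\[
(\mathcal P_t\otimes_kB)\perp\Hy^N\cong\mathcal P\perp\Hy^N .
\]
After composing with an automorphism defined over $R$, we may assume that it is the identity at $t$. It defines a map $v:X\times C\to\cV_N$. The restriction of $v$ to $X\times t$ has a lift $\lambda$ through $f$, given by the base point of $W$.

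Let $\cdots\to Y_i\to Y_{i-1}\to\cdots\to Y_{r-3}=\cV_N$ be the Moore--Postnikov tower of $f$. Since $\cV_N$ is simply connected, $Y_i\to Y_{i-1}$ is a principal fibration with fiber $\mathrm K(\piA_i(\cF),i)$. Suppose that $v$ has been lifted to $Y_{i-1}$, and that on $X\times t$ this lift is homotopic to the image of $\lambda$. The obstruction to lifting further lies in
\[
\coh^{i+1}_{\mathrm{Nis}}(X\times C,\piA_i(\cF)),
\]
and it vanishes on $X\times t$.

If $i>\dim X$, this group is zero. If $i\leq\dim X$, the coefficient sheaf has finite exponent. Moreover, either $i+1\geq4$, or else $i=r-2=2$ and the sheaf is $\KMW_4/\gamma$, a term of a homotopy module. By Proposition \ref{prop:rigid}, the obstruction vanishes after a non-constant pointed base change of $(C,t)$. We then choose a lift to $Y_i$. Its restriction to $X\times t$ differs from the image of $\lambda$ by the action of a class in $\coh^i_{\mathrm{Nis}}(X,\piA_i(\cF))$. We correct the lift by the pullback of this class and continue.

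After finitely many base changes we obtain a non-constant map $C'\to C$, with $C'$ smooth affine, such that $v$ lifts through $f$ on $X\times C'$. By Propositions \ref{prop:universal}(1) and \ref{prop:rep}, the pullbacks of $\mathcal P$ and $\mathcal P_t$ to $X\times C'$ are isometric. The image of $C'(k)$ in $C(k)$ is cofinite, which proves (1).

(2) An isometry over $L$ is defined over a finitely generated $k$-subalgebra of $L$, and it can be specialized at a $k$-point. This gives injectivity.

A module representing a class in $S(P\otimes_kL)$ is defined, together with a stable isometry to $P\otimes_kL$, over a finitely generated subalgebra $B\subset L$. Call the resulting family $\mathcal P$, and choose a $k$-point $t$ of $B$. The ring $B\otimes_kL$ is a domain. Apply (1), over the field $L$, to its two $L$-points given by $t$ and by the inclusion $B\subset L$. We find that the given module is isometric to $\mathcal P_t\otimes_kL$. Since $[\mathcal P_t]\in S(P)$, this gives surjectivity.

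(3) The pair $(R,P)$ is defined over a countable algebraically closed subfield of $k$. Over a countable ring there are only countably many isometry classes of symplectic modules. Now apply (2).
\end{proof}

\section{Optimality}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $k$ be algebraically closed and $n\geq2$. There is a symplectic $R[\Lambda]$-module $P\not\cong\Hy^{n-1}$ with $P\perp\Hy\cong\Hy^n$ in each of the following cases.
\begin{enumerate}
\item $\Lambda$ is a point, and $R$ is a suitable smooth affine $k$-algebra of dimension $2n+1$.
\item $R=k[x_1^{\pm1},\dots,x_d^{\pm1}]$ with $0\leq d\leq2n$, and $\Lambda$ is a suitable complex of dimension $4n-1-d$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(3)] over a suitable smooth affine $\mathbb C$-algebra there are infinitely many pairwise non-isometric $P$ with $P\perp\Hy\cong\Hy^n$.
\end{enumerate}
\end{theorem}

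Theorem \ref{thm:A} follows from parts (1) and (2) and from Theorem \ref{thm:cancel} with $c=0$.

The three examples are detected in the same way. Let $X=\Spec R$, and let $\pi:(X\times\Lambda)_+\to Z$ be a pointed map such that $\Sigma\pi$ has a section. This holds for the collapse of a product onto a smash product. Let $g:Z\to Q_{2r-1}$ be a pointed map. Through the fiber sequence $Q_{2r-1}\to\BSp_{r-2}\to\BSp_r$ and Proposition \ref{prop:rep}, the map $g\pi$ defines a module $P_g$ with $P_g\perp\Hy\cong\Hy^n$. Put
\[
e(g)=(\Sigma g)^*u^r\in\widetilde{\coh}{}^{2r}(\Sigma Z,\Z(r)).
\]
For the constant map we have $P_g=\Hy^{n-1}$ and $e(g)=0$.

\begin{lemma}\label{lem:detect}
If $P_g\cong P_{g'}$, then $e(g)-e(g')=\pm c_r(\xi)$ for some pointed map $\xi:\Sigma Z\to\BSp_r$.
\end{lemma}

\begin{proof}
By the fiber sequence, $g\pi\simeq h\cdot(g'\pi)$ for some $h:X\times\Lambda\to\Sp_r$. Let $\iota\in\coh^{2r-1}(Q_{2r-1},\Z(r))$ be the class whose suspension is $u^r$. By the K\"unneth formula, the action $\Sp_r\times Q_{2r-1}\to Q_{2r-1}$ pulls $\iota$ back to $\mathrm{pr}^*\iota\otimes1+1\otimes\iota$. So \eqref{eq:euler} gives $(\Sigma\pi)^*(e(g)-e(g'))=\pm c_r(\xi_h)$. Now restrict along a section of $\Sigma\pi$.
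\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Let $N\geq r$ be a power of $2$. Let $Y\subset\mathbb P^{r-1}\times\A^1$ be the complement of the hypersurface
\[
x_0^N+tx_1^N+\dots+t^{r-1}x_{r-1}^N=0.
\]
It is smooth and affine of dimension $r$. Let $Y_\eta\subset\mathbb P^{r-1}_{k(t)}$ be its generic fiber.

Suppose that the hypersurface has a point over a finite extension $F$ of $k(t)$. Let $\nu$ be a normalized valuation of $F$ above $t=0$. Two non-zero terms of the equation have the same valuation, so $N$ divides $(i-j)\nu(t)$ for some $i,j$ with $0<|i-j|<N$. Hence $\nu(t)$ is even. This holds for every such $\nu$, so $[F:k(t)]$ is even. Therefore the degree induces a homomorphism $\deg:\mathrm{CH}^{r-1}(Y_\eta)\to\Z/2$.

The line $C=\{[1:0:\dots:0]\}\times\A^1$ is closed in $Y$ and has trivial normal bundle. Purity gives a map $Y_+\to C_+\wedge\T^{\wedge(r-1)}\to\T^{\wedge(r-1)}$ which pulls $u^{r-1}$ back to $\pm[C]$. Take $X=Y\times\Gm$ and $Z=Y_+\wedge\Gm$. Smashing with $\Gm$ gives a map $g:Z\to Q_{2r-1}$ with $e(g)=\pm[C]u$.

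Suppose that $P_g\cong\Hy^{n-1}$. Take $\xi$ as in Lemma \ref{lem:detect}, and write its reduced $K$-theory class as $\alpha b$ with $\alpha\in K_0(Y)$. Odd Chern classes vanish on $\BSp_r$, whose Chow ring is $\Z[c_2,c_4,\dots,c_r]$. Formula \eqref{eq:bott}, with $j=r$ and with $j=3$, gives
\[
s_{r-1}(\alpha)=\pm[C],\qquad s_2(\alpha)=0 .
\]
On $Y_\eta$ we can write $\alpha=\sum_am_a[\mathcal O(a)]$. Then $s_i(\alpha)=(\sum_am_aa^i)H^i$, where $H$ is the hyperplane class. Applying $\deg$ to the first equation shows that $\sum m_aa^{r-1}$ is odd. Applying it to the second, multiplied by $H^{r-3}$, shows that $\sum m_aa^2$ is even. The two sums are congruent modulo $2$, which is a contradiction.

\smallskip
(2) Choose $\ell\in\{2,3\}$ different from $p$. It divides $(r-1)!$. Put $w=r-d$ and $s=2r-1-d\geq3$. Let $\Lambda$ triangulate the Moore space $S^{s-1}\cup_\ell e^s$. Take $X=\Gm^{d}$ and $Z=\Lambda\wedge\Gm^{\wedge d}$.

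The spectrum $(\Sigma^\infty_{S^1}\Gm)(k)$ has $\pi_0=\KMW_1(k)=k^\times$. So $\pi_1$ of its $\ell$-completion contains a class $\tau$ which maps to a generator of the Tate module of $k^\times$. Its images in the $\ell$-adic motivic cohomology and $K$-theory of $k$ are Bott elements. By Suslin \cite{Su3,Su4}, $\pi_*K(k)^\wedge_\ell$ is the polynomial ring over $\Z_\ell$ on the Bott element. Hence the reduction of $\tau^w$ modulo $\ell$ maps to generators of
\[
\coh^0(k,\Z/\ell(w))\cong\Z/\ell\qquad\text{and}\qquad K_{2w}(k;\Z/\ell)\cong\Z/\ell .
\]
This reduction is a map of $S^1$-spectra $S^{w-1}/\ell\to\Sigma^\infty\Gm^{\wedge w}$. Smashing it with $S^{r-1}\wedge\Gm^{\wedge d}$ gives a map $\Sigma^\infty Z\to\Sigma^\infty Q_{2r-1}$. In the notation of Proposition \ref{prop:tower}, this is a map $Z\to Q^{(1)}$.

For $a\geq2$, the obstruction to lifting from $Q^{(a-1)}$ to $Q^{(a)}$ lies in $[\Sigma^\infty Z,\Sigma D_a]$. This group is a summand of $\pi_{s-1}((D_a/\ell)(X))$. By Proposition \ref{prop:stable} and Artin's theorem, $(D_a/\ell)(X)$ has no homotopy below degree $a(2r-2)+1-d>s$. So all obstructions vanish, and we obtain a map $g:Z\to Q_{2r-1}$.

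The two displayed groups are $\widetilde{\coh}{}^{2r}(\Sigma Z,\Z(r))$ and $\widetilde K_0(\Sigma Z)$. By construction they are generated by $e(g)$ and $(\Sigma g)^*b^r$ respectively. By \eqref{eq:bott},
\[
c_r((\Sigma g)^*b^r)=\pm(r-1)!\,e(g)=0 .
\]
Thus $c_r$ vanishes on all of $\widetilde K_0(\Sigma Z)$, while $e(g)\neq0$. Lemma \ref{lem:detect} gives $P_g\not\cong\Hy^{n-1}$.

\smallskip
(3) By Totaro \cite{To}, the group $\mathrm{CH}^2/3$ of a very general principally polarized complex abelian threefold is infinite. The same holds for a non-empty affine open subset $Y$, because $\mathrm{CH}_1/3$ of the complementary surface is finite.

The space $\T^{\wedge2}$ is simply connected with $\piA_2=\KMW_2$. Since $\dim Y=3$, the map $[Y,\T^{\wedge2}]\to\coh^2(Y,\KMW_2)$ is onto. The image of the latter group in $\mathrm{CH}^2(Y)$ contains $2\,\mathrm{CH}^2(Y)$. So every $z\in2\,\mathrm{CH}^2(Y)$ is the pullback of $u^2$ along a map $Y_+\to\T^{\wedge2}$.

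Take $X=Y\times Q_{2r-5}$ and $Z=Y_+\wedge Q_{2r-5}$, with $\Lambda$ a point. Smashing with $Q_{2r-5}$ gives maps $g_z:Z\to Q_{2r-1}$ with $e(g_z)=\pm zu^{r-2}$, the sign being independent of $z$. By \eqref{eq:bott}, every $r$-th Chern class on $\Sigma Z=Y_+\wedge\T^{\wedge(r-2)}$ is divisible by $(r-1)!/2$, and hence by $3$. By Lemma \ref{lem:detect}, classes $z$ that are distinct modulo $3\,\mathrm{CH}^2(Y)$ give non-isometric modules $P_{g_z}$.
\end{proof}

\end{document}
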